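# The second and third cohomology of Magnus quotients of free groups at every prime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Efrat described $H^2(G/G^\Phi,\mathbb F_p)$, for certain quotients of a free pro-$p$ group $G$, by words modulo shuffles, provided that $p$ exceeds the word lengths involved. We remove this hypothesis by finding all the missing relations. For the finite Magnus quotients $F/\prod_i\gamma_i(F)^{p^{j(i)}}$, which include all lower $p$-central and Zassenhaus quotients, we also go one degree higher. We compute $H_2(-,\mathbb Z)$ and $H^3(-,\mathbb F_p)$ for every $p$. We compute $H_3(-,\mathbb Z)$ for every odd $p$, and for $p=2$ under a convexity condition.

## 1. Introduction

### 1.1 Setting

Fix a prime $p$. Call $j\colon\mathbb Z_{\ge1}\to\mathbb Z_{\ge0}$ *admissible* if it is weakly decreasing, $j(1)>0$, and $j(pi)<j(i)$ whenever $j(i)>0$. Fix such a $j$, let $n\geq 2$ be least with $j(n)=0$, and put
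$$e_i=p^{j(i)},\qquad J=\{1\}\cup\{s\ge2: j(s)<j(s-1)\}.$$
The choice $j(i)=\max(n-i,0)$ gives the lower $p$-central series. The choice $j(i)=\max(\lceil\log_p(n/i)\rceil,0)$ gives the Zassenhaus series.

Let $G$ be the free pro-$p$ group on a totally ordered set $X$. Let $\Lambda(g)=\sum_w\epsilon_w(g)w$ be the Magnus expansion, defined by $\Lambda(x)=1+x$. For a Lyndon word $w$, let $\tau_w$ be the iterated commutator given by its standard bracketing, and put $\sigma_w=\tau_w^{e_{|w|}}$.

Fix $n_0\ge2$ and put $S=J\cap[1,n_0]$. Let $G^S$ be the closed normal subgroup generated by the $\sigma_w$ with $|w|\in S$. By Lemma 1, these are exactly the groups $G^\Phi$ in the main theorem of [E24], where $S$ is called $I_e$.

For any word $w$ of length $s\in S$, the function $\rho_w=\epsilon_w/e_s \bmod p$ is a $G$-invariant homomorphism $G^S\to\mathbb F_p$. Transgression therefore defines a linear map
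$$\alpha\colon\bigoplus_{s\in S}\mathbb F_pX^s\longrightarrow H^2(G/G^S,\mathbb F_p),\qquad w\mapsto\operatorname{trg}(\rho_w).$$

We write $u*v$ for the shuffle product, and $u^{[k]}=u^{*k}/k!$ for the divided shuffle power of a Lyndon word $u$. The latter has integer coefficients. Let $\mathrm{Sh}(X)_{\mathrm{indec},s}$ be $\mathbb ZX^s$ modulo shuffles of nonempty words.

### 1.2 Previous results

Efrat [E24] proved that $\alpha$ kills shuffles and maps the Lyndon words to a basis. His main theorem states that **if $n_0<p$**, then the induced map
$$\bar\alpha\colon\bigoplus_{s\in S}\mathrm{Sh}(X)_{\mathrm{indec},s}\otimes\mathbb F_p\longrightarrow H^2(G/G^S,\mathbb F_p)$$
is an isomorphism. This builds on his work on the two classical series [E17, E20, E23]. Recently, Efrat and Ferber Tas [EF] computed the pairing of the Lyndon basis with the $\sigma_w$ for the lower $p$-central series. These results all concern $H^2(-,\mathbb F_p)$.

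Jezernik [Je] computed the Schur multiplier when $e_i=p^{n-i}$ with $p$ odd, and when $e_i=4^{n-i}$.

In degree three, Igusa and Orr [IO] computed the homology of the torsion-free groups $F/\gamma_n(F)$, with $F$ free; see [KT] for the pro-$p$ version. For lower $p$-central quotients, there are also structure theorems for the mod $p$ cohomology ring, which exploit central elements of order $p$ [AKM, We, MS]. I know of no previous computation of $H^3(-,\mathbb F_p)$ for general $j$, or of $H_3(-,\mathbb Z)$ for either classical series with general $n$.

### 1.3 New results

**Theorem A.** *Let $p,j,n_0,X$ be arbitrary. The map $\alpha$ is onto, and its kernel is spanned by the following elements:*

1. *the shuffles $u*v$ of nonempty words with $|u|+|v|\in S$;*
2. *for each Lyndon word $u$ of length $t$ and each power $q>1$ of $p$ with $qt\in S$, the element*
$$\begin{cases}u^{[q]}-u&\text{if } e_t=qe_{qt}\ \ (\text{in which case } t\in S),\\ u^{[q]}&\text{otherwise.}\end{cases}$$

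*The elements (2) form a basis of $\ker\bar\alpha$. In particular, for $|X|\ge2$, the map $\bar\alpha$ is an isomorphism if and only if no element of $S$ is divisible by $p$.*

Now let $|X|=d$ be finite. Let $F$ be the free group on $X$, with lower central series $\gamma_i$. Put
$$N=\prod_{i=1}^n\gamma_i^{\,e_i},\qquad P=F/N.$$
We show in §4 that $P=G/G^J$.

Let $L=\bigoplus L_i$ be the free Lie ring on $X$. The rank $\ell_i$ of $L_i$ is the number of Lyndon words of length $i$. Put $V=L_1$, and for $m\geq 2$ define
$$D_m=\ker\big(V\otimes L_{m-1}\xrightarrow{[\ ,\ ]}L_m\big),\qquad d_m=\operatorname{rank}D_m=d\ell_{m-1}-\ell_m,$$
$$c_m=\min_{0<a<m}\big(j(a)+j(m-a)\big)-j(m-1).$$
If $m\le2n-1$, then $c_m\ge1$, because one of $a$ and $m-a$ is less than $n$.

**Theorem B.** *For every prime $p$ and every admissible $j$:*

**(i)** $H_2(P,\mathbb Z)\cong\bigoplus_{s=2}^n(\mathbb Z/p^{\,j(s-1)-j(s)})^{\ell_s}$.

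**(ii)** *There is a surjection*
$$H_3(P,\mathbb Z)\longrightarrow\bigoplus_{m=2}^{2n-1}D_m\otimes\mathbb Z/p^{c_m}\cong\bigoplus_{m=2}^{2n-1}(\mathbb Z/p^{c_m})^{d_m}$$
*which is an isomorphism modulo $p$.*

**(iii)** *If $p$ is odd, this surjection is an isomorphism. If $p=2$, the order of its kernel divides $\prod_k2^{\ell_k}$, where $k$ runs over the integers $k<n$ such that $j(a)+j(2k-a)<2j(k)$ for some $0<a<2k$. In particular, it is an isomorphism whenever $j$ is convex.*

This gives a description by words in degree three. Let $C_m$ be the largest torsion-free quotient of $\mathbb ZX^m$ in which
$$xw=wx,\qquad x(u*v)=0$$
for all letters $x$ and nonempty words $u,v,w$ of the appropriate lengths.

**Corollary C.** *For every prime $p$ and every admissible $j$ there is an exact sequence*
$$0\to\bigoplus_{s\in J\setminus\{1\}}\mathbb F_p^{\,\ell_s}\to H^3(P,\mathbb F_p)\to\bigoplus_{m=2}^{2n-1}C_m\otimes\mathbb F_p\to0 .$$
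*In particular,*
$$\dim H^3(P,\mathbb F_p)=\sum_{m=2}^{2n-1}(d\ell_{m-1}-\ell_m)+\sum_{s\in J\setminus\{1\}}\ell_s.$$

**Examples.** For the lower $p$-central series $F^{(n,p)}$, the function $j$ is convex. So for every prime $p$,
$$H_3(F/F^{(n,p)},\mathbb Z)\cong\bigoplus_{m=2}^{2n-1}\big(\mathbb Z/p^{\min(n-1,\,2n-m)}\big)^{d_m}.$$
For $n\le p$, the group $H_3(F/F^p\gamma_n,\mathbb Z)$ is elementary abelian of rank $\sum_{m=2}^{2n-1}d_m$. Taking $d=2$ and $n=3$ gives $(\mathbb Z/p)^4$ for the Heisenberg group of odd order $p^3$, in agreement with [Lew].

For $p=2$ and non-convex $j$, we only bound the kernel in Theorem B(iii). Theorem A, Theorem B(i)–(ii) and Corollary C have no exceptional cases.

## 2. Preliminaries

Assume that $X$ is finite. We write $[g,h]=ghg^{-1}h^{-1}$ and ${}^gh=ghg^{-1}$. Let $T=\bigoplus T_i=\mathbb Z\langle X\rangle\supset L$, let $\widehat T=\prod T_i$, and let $I$ be the augmentation ideal of $\mathbb ZF$. We use the following classical facts.

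* **(F1)** The map $\Lambda$ induces isomorphisms $\mathbb ZF/I^k\cong T/T_{\ge k}$. An element $g\in F$ lies in $\gamma_i$ if and only if $\Lambda(g)-1\in\widehat T_{\ge i}$. Taking the degree $i$ term identifies $\gamma_i/\gamma_{i+1}$ with $L_i$, and commutators with brackets [MKS, Ch. 5].
* **(F2)** For a Lyndon word $w$ of length $i$, the degree $i$ term of $\Lambda(\tau_w)$ is $w$ plus a combination of alphabetically larger words. These terms form a basis of $L_i$ [Re, Chs. 4–5]. Hence $L_i$ is a direct summand of $T_i$. This holds for either commutator convention.
* **(F3)** For nonempty words $u,v$, the function $\epsilon_u\epsilon_v-\epsilon_{u*v}$ is an integer combination of the $\epsilon_w$ with $1\le|w|<|u|+|v|$ [CFL]. Here $\epsilon_w$ is extended linearly in $w$.
* **(F4)** (Radford.) The products $u_1^{[k_1]}*\cdots*u_r^{[k_r]}$, with Lyndon words $u_1>\dots>u_r$ and $k_i\ge1$, form a $\mathbb Z$-basis of $T$ [Re, Thm. 6.1].

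A map $e$ on $\{1,\dots,n_0\}$ is *binomial* in the sense of [E24] if $e(i')\mid\binom{e(i)}l$ whenever $il\le i'\le n_0$ and $1\le l\le e(i)$.

**Lemma 1.**

*(a) One has $e_{il}\mid\binom{e_i}{l}$ for $1\le l\le e_i$.*

*(b) One has $s\in J$ if and only if $ie_i\ge se_s$ for all $i\le s$.*

*(c) The binomial maps with $p$-power values, other than the constant $1$, are exactly the restrictions of the maps $i\mapsto p^{j(i)}$ with $j$ admissible.*

*Proof.* Admissibility gives $j(p^ki)\le j(i)-k$ for $0\le k\le j(i)$. Since $v_p\binom{e_i}l=j(i)-v_p(l)$, this proves (a).

For (b), let $s\in J$ and $i<s$, and put $k=j(i)-j(s)$. Then $j(p^ki)\le j(s)<j(s-1)$. Thus $p^ki\ge s$, that is, $ie_i\ge se_s$. For the converse, take $i=s-1$.

For (c), such restrictions are binomial by (a). Conversely, if $p^{j(i)}$ is binomial, the cases $l=1$ and $l=p$ show that the extension of $j$ by zero is admissible. ∎

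Put $\mathfrak a=\prod_{i\ge1}e_iT_i$, which is an ideal of $\widehat T$, and put $N_i=N\cap\gamma_i$. The next lemma is due to Chapman and Efrat [CE].

**Lemma 2.** *One has $N=\{g\in F:\Lambda(g)-1\in\mathfrak a\}$ and $N_i/N_{i+1}=e_iL_i$. In particular, $P$ is a finite $p$-group.*

*Proof.* Let $N'$ be the subgroup on the right. It contains $N$, by Lemma 1(a) and the binomial theorem. The degree $i$ term of an element of $N'\cap\gamma_i$ lies in $L_i\cap e_iT_i=e_iL_i$. Every element of $e_iL_i$ is attained by an element of $\gamma_i^{e_i}$. Both groups contain $\gamma_n$, so they are equal. ∎

The ideal $\mathfrak a'=\prod_{i\ge2}e_{i-1}T_i$ contains $\widehat T_{\ge1}\mathfrak a+\mathfrak a\widehat T_{\ge1}$. Hence
$$\theta\colon N\to\mathfrak a/\mathfrak a',\qquad r\mapsto\Lambda(r)-1,$$
is a homomorphism which kills $[F,N]$.

## 3. Proof of Theorem A

For a finite subset $Y\subset X$, the projection from $G$ to the free pro-$p$ group $G_Y$ sends each $\sigma_w$ to $\sigma_w$ or to $1$. Hence $G/G^S=\varprojlim G_Y/G_Y^S$, and $\alpha$ is the direct limit of the corresponding maps for the sets $Y$. So we may assume that $X$ is finite.

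The group $G^S$ lies in the closure of $N$. By continuity, $\epsilon_w(G^S)\subset e_{|w|}\mathbb Z_p$ for all nonempty $w$. For $|w|\in S$, the properties of $\theta$ show that $\rho_w$ is a $G$-invariant homomorphism. Moreover, for $s\in S$,
$$\epsilon_w(G^S)\subset pe_s\mathbb Z_p\qquad\text{if }1\le|w|<s.\tag{3.1}$$

**The Lyndon basis and the shuffle relations.** We recall Efrat's argument. Since $G$ is free and $G^S$ lies in its Frattini subgroup, transgression is an isomorphism
$$\operatorname{Hom}(G^S,\mathbb F_p)^G\to H^2(G/G^S,\mathbb F_p).$$
Order the Lyndon words with length in $S$ first by length and then alphabetically. By (F2), the matrix $(\rho_w(\sigma_{w'}))$ is unitriangular. An invariant homomorphism is determined by its values on the $\sigma_{w'}$. So $\alpha$ maps these Lyndon words to a basis. By (F3) and (3.1), $\alpha$ kills the shuffles.

**The new relations.** Let $u,t,q$ be as in (2), and put $s=qt$. By (F3), there is an identity of functions on $F$,
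$$\binom{\epsilon_u}{q}=\epsilon_{u^{[q]}}+\sum_{1\le|w|<s}b_w\epsilon_w,\qquad b_w\in\mathbb Q.\tag{3.2}$$
The sum on the right is integer-valued, since the other two terms are. Extend it linearly to $\mathbb ZF$. Its value at $(x_1-1)\cdots(x_k-1)$ is $b_{x_1\cdots x_k}$. So all the $b_w$ are integers. By continuity, (3.2) holds on $G$.

Let $g\in G^S$ and put $a=\epsilon_u(g)\in e_t\mathbb Z_p$. Lemma 1(b) gives $qe_s\mid e_t$. In particular, $a/i\in p\mathbb Z_p$ for $0<i<q$. Now
$$\binom aq=\frac aq\prod_{i=1}^{q-1}\Big(\frac ai-1\Big),$$
and the product is congruent to $(-1)^{q-1}\equiv1$ modulo $p$. Thus (3.1) and (3.2) give
$$\frac{\epsilon_{u^{[q]}}(g)}{e_s}\equiv\frac{e_t}{qe_s}\cdot\frac{\epsilon_u(g)}{e_t}\pmod p.$$

If $e_t\ne qe_s$, the right side is zero modulo $p$. If $e_t=qe_s$, then $ie_i\ge se_s=te_t$ for all $i\le t$. In that case $t\in S$ by Lemma 1(b), and the right side is $\rho_u(g)$. So $\alpha$ kills the elements (2).

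**Completeness.** Consider the basis (F4). Since
$$u^{[i]}*u^{[k-i]}=\binom ki u^{[k]},$$
the shuffle product of two basis elements is a multiple of a basis element. A basis element involving two different Lyndon words is itself a product. For $k\ge2$, the numbers $\binom ki$ with $0<i<k$ are all divisible by $p$ exactly when $k$ is a power of $p$.

It follows that the domain of $\bar\alpha$ has as a basis the elements $u^{[q]}$, where $u$ is Lyndon, $q\geq 1$ is a power of $p$, and $q|u|\in S$. Replacing those with $q>1$ by the elements (2) gives another basis. The elements (2) map to zero, and the remaining elements map to a basis of $H^2$. So the elements (2) form a basis of $\ker\bar\alpha$.

The last assertion follows because Lyndon words of every length exist when $|X|\ge2$. ∎

## 4. The Schur multiplier

From now on $X$ is finite.

**Lemma 3.** *For $k\ge2$, one has $[F,N]\cap\gamma_k=[F,N_{k-1}]$. The image of this group in $L_k$ is $e_{k-1}L_k$.*

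*Proof.* Since $\theta$ kills $[F,N]$, the image of $[F,N]\cap\gamma_k$ lies in $L_k\cap e_{k-1}T_k=e_{k-1}L_k$. Its subgroup $[F,N_{k-1}]$ already has image $[V,e_{k-1}L_{k-1}]=e_{k-1}L_k$. Hence
$$[F,N]\cap\gamma_k=[F,N_{k-1}]\,\big([F,N]\cap\gamma_{k+1}\big).$$
For $k>n$ we have $[F,N_{k-1}]=\gamma_k$. The lemma follows by descending induction. ∎

*Proof of Theorem B(i).* By Hopf's formula, $H_2(P,\mathbb Z)=N_2/[F,N]$. Filter this group by the images of the $N_k$. By Lemmas 2 and 3, the successive quotients are $e_kL_k/e_{k-1}L_k$, and the image of $N_{n+1}$ is trivial.

Choose retractions $T_k\to L_k$. Composing $\theta$ with them gives a filtered homomorphism
$$N_2/[F,N]\to\bigoplus_{k=2}^ne_kL_k/e_{k-1}L_k.$$
It is the identity on the successive quotients, so it is an isomorphism. ∎

The same filtration, started at $N_1$, shows that the $\sigma_w$ with $|w|\in J$ generate $N/[F,N]$. Therefore the closure $\overline N$ of $N$ in $G$ satisfies $\overline N=G^J\,\overline{[G,\overline N]}$. As $G/G^J$ is pronilpotent, $\overline N=G^J$. Thus $G/G^J=P$, as claimed in §1.3.

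## 5. Generators of $D_m$

Define a bilinear map $\beta\colon T_{\ge1}\times L\to V\otimes L$ by $\beta(x,z)=x\otimes z$ for $x\in X$, and
$$\beta(x_1\cdots x_a,z)=x_1\otimes[x_2,[\dots,[x_a,z]\dots]].$$
The ring homomorphism $T\to\operatorname{End}(L)$ given by $x\mapsto\operatorname{ad}x$ sends each $v\in L$ to $\operatorname{ad}v$. Hence, for $u,v,z\in L$, the bracket map sends $\beta(u,z)$ to $[u,z]$, and
$$\beta([u,v],z)=\beta(u,[v,z])-\beta(v,[u,z]).\tag{5.1}$$
Put $\eta(u,v)=\beta(u,v)+\beta(v,u)$. Both $\eta(u,v)$ and $\beta(u,u)$ lie in $\bigoplus D_m$.

The next lemma is a form of Levine's description of $D_m$ by trees [Lev]. We include a proof.

**Lemma 4.**

*(a) The span $D'_m$ of $\eta(L_a,L_{m-a})$ does not depend on $a\in\{1,\dots,m-1\}$.*

*(b) If $m$ is odd, then $D_m=D'_m$. If $m=2k$, then $u\mapsto\beta(u,u)$ induces a surjective homomorphism $L_k/2L_k\to D_m/D'_m$.*

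*Proof.* (a) Expanding both sides by (5.1) gives $\eta([u,v],z)=\eta(u,[v,z])$. Take $v\in V$ and use $L_{i+1}=[L_i,V]$.

(b) Let $B$ be the span of all $\beta(u,u)$ with $u\in L$, and put $M=(V\otimes L)/B$. Define a bracket on $L\oplus M$ by
$$[(u,y),(v,y')]=([u,v],\ \beta(u,v)+B).$$
It is alternating, and it satisfies the Jacobi identity by (5.1). Since $L$ is free, the assignment $x\mapsto(x,0)$ extends to a Lie homomorphism $u\mapsto(u,h(u))$. Thus $h([u,v])=\beta(u,v)+B$.

If $z=\sum_x x\otimes u_x\in D_m$, then $z+B=h(\sum_x[x,u_x])=0$. So $B=\bigoplus D_m$. The assertion now follows from the identities
$$\beta(u+v,u+v)=\beta(u,u)+\beta(v,v)+\eta(u,v),\qquad 2\beta(u,u)=\eta(u,u).\qquad∎$$

## 6. The third homology

Put $f_m=\min_{0<a<m}e_ae_{m-a}=p^{c_m}e_{m-1}$. Then $f_{m+1}\mid f_m$, and $f_m=1$ for $m\ge2n$.

We first bound $H_3(P,\mathbb Z)$ from above by commutator calculus. We then bound it from below by an invariant built from the Magnus expansion.

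### 6.1 A central extension with kernel $H_3(P,\mathbb Z)$

Let $R=N/[N,N]$, a left $\mathbb ZP$-module under conjugation. Write $\bar r\in R$ for the class of $r\in N$. Let $I_P$ be the augmentation ideal of $\mathbb ZP$, let $Q=I_P\otimes_{\mathbb ZP}R$, and let $\kappa\colon Q\to R$ be the action map.

Dimension shifting along the standard exact sequence $0\to R\to(\mathbb ZP)^d\to\mathbb ZP\to\mathbb Z\to0$ gives
$$H_3(P,\mathbb Z)\cong H_1(P,R)=\ker\kappa.$$

Consider the subgroup
$$E=\{(y,r)\in Q\times N:\kappa(y)=\bar r\}$$
of the direct product, and let $\pi\colon E\to N$ be the projection. Then
$$Z:=\ker\pi\cong H_3(P,\mathbb Z),$$
and this is a finite $p$-group. The group $E$ is an explicit substitute for the nonabelian exterior product of Brown and Loday [BL].

For $g\in F$ and $r\in N$, put
$$\langle g,r\rangle=\big((g-1)\otimes\bar r,\ [g,r]\big)\in E.$$
The first coordinates of these elements generate $Q$. If $g\in N$, the first coordinate is zero, and such elements generate $\ker(E\to Q)=0\times[N,N]$. So the elements $\langle g,r\rangle$ generate $E$.

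The following identities are checked in each coordinate. They hold for $g,h\in F$, $r,r'\in N$ and $\xi,\xi'\in E$:
$$\langle gh,r\rangle=\langle g,{}^hr\rangle\langle h,r\rangle,\tag{6.1}$$
$$\langle g,rr'\rangle=\langle g,r\rangle\langle r,[g,r']\rangle\langle g,r'\rangle,\tag{6.2}$$
$$[\xi,\xi']=\langle\pi\xi,\pi\xi'\rangle,\tag{6.3}$$
$$\langle r,r\rangle=1,\qquad\langle r,r'\rangle\langle r',r\rangle=1.\tag{6.4}$$

For $m\ge2$, let $E_m$ be generated by the $\langle g,r\rangle$ with $g\in\gamma_a$, $r\in N_b$ and $a+b\ge m$. Put $Z_m=Z\cap E_m$. Then $E_2=E$, and Lemma 3 gives
$$\pi(E_m)=[F,N]\cap\gamma_m.\tag{6.5}$$
By (6.3), $[E_m,E_k]\subset E_{m+k}$. So each $E_m$ is normal, and $E_m/E_{m+1}$ is central in $E/E_{m+1}$.

**Lemma 5.** *One has $Z_m=0$ for all large $m$.*

*Proof.* Let $k\ge n$. For each generator $\langle g,r\rangle$ of $E_{2k}$, either $g\in\gamma_k\subset N$ or $r\in\gamma_k$. In the first case its first coordinate vanishes. In the second case $\bar r\in I_P^{k-n}R$.

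The augmentation ideal of $\mathbb F_pP$ is nilpotent. So, given $c$, the image of $E_{2k}$ in $Q$ lies in $p^cQ$ for large $k$. Finally, $Z$ embeds as a finite $p$-subgroup of the finitely generated abelian group $Q$. Hence $Z\cap p^cQ=0$ for large $c$. ∎

### 6.2 The upper bound

**Lemma 6.** *The symbols $\langle g,r\rangle$ induce biadditive maps*
$$\{\ ,\ \}\colon L_a\times e_bL_b\to E_{a+b}/E_{a+b+1}.$$
*For $u\in L_a$, $v\in L_b$ and $z\in e_cL_c$, these satisfy*
$$\{[u,v],z\}=\{u,[v,z]\}-\{v,[u,z]\}.\tag{6.6}$$

*Proof.* Let $g,h\in\gamma_a$ and $r,r'\in N_b$. The middle factor in (6.2) lies in $E_{a+2b}$. So, modulo $E_{a+b+1}$, the symbol $\langle g,r\rangle$ is additive in $r$ and depends only on $rN_{b+1}$. Since ${}^hr\in rN_{b+1}$, identity (6.1) shows that it is also additive in $g$. It vanishes for $g\in\gamma_{a+1}$. With Lemma 2, this proves the first claim.

Now let $g\in\gamma_a$, $h\in\gamma_b$ and $r\in N_c$. Put $m=a+b+c$, and work modulo $E_{m+1}$. We have ${}^hr=[h,r]r$ and $\langle[h,r],[g,r]\rangle\in E_{m+c}$. Hence (6.1) and (6.2) give
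$$\langle gh,r\rangle\equiv\langle g,[h,r]\rangle\langle g,r\rangle\langle h,r\rangle.$$
Symmetrically,
$$\langle hg,r\rangle\equiv\langle h,[g,r]\rangle\langle h,r\rangle\langle g,r\rangle.$$
Since $gh=[g,h]hg$, identity (6.1) also gives
$$\langle gh,r\rangle\equiv\langle[g,h],r\rangle\langle hg,r\rangle.$$
The elements $\langle g,r\rangle$ and $\langle h,r\rangle$ commute modulo $E_{m+c}$. Comparing the three congruences yields (6.6). ∎

Define
$$\phi_m\colon V\otimes e_{m-1}L_{m-1}\to E_m/E_{m+1},\qquad x\otimes z\mapsto\{x,z\}.$$
By (5.1), (6.6) and induction on $a$,
$$\{u,z\}=\phi_{a+b}(\beta(u,z))\qquad(u\in L_a,\ z\in e_bL_b).\tag{6.7}$$
In particular, $\phi_m$ is onto.

**Proposition 7.**

*(a) Inside $E_m/E_{m+1}$, one has $Z_m/Z_{m+1}=\phi_m(e_{m-1}D_m)$.*

*(b) The group $K_m=\phi_m(f_mD_m)$ is zero if $m$ is odd. If $m=2k$, it is a quotient of $L_k/2L_k$, and it is zero if $p$ is odd or $f_m=e_k^2$.*

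*(c) $Z_{2n}=0$.*

*Proof.* (a) The map $\pi$ induces $\bar\pi\colon E_m/E_{m+1}\to L_m$, and $\bar\pi\phi_m$ is the bracket map. Since $\phi_m$ is onto, $\ker\bar\pi=\phi_m(e_{m-1}D_m)$.

Clearly $Z_m/Z_{m+1}\subset\ker\bar\pi$. Conversely, suppose that $\xi\in E_m$ and $\pi\xi\in\gamma_{m+1}$. By (6.5), $\pi\xi\in\pi(E_{m+1})$, so $\xi\in Z_mE_{m+1}$.

(b) Choose $a+b=m$ with $e_ae_b=f_m$. For $u\in L_a$ and $v\in L_b$, identities (6.4) and (6.7) give
$$0=\{e_au,e_bv\}+\{e_bv,e_au\}=\phi_m(f_m\eta(u,v)).$$
So $K_m$ is a quotient of $D_m/D'_m$, and Lemma 4(b) applies. By (a), $K_m$ is a $p$-group. Hence it vanishes when $p$ is odd.

If $m=2k$ and $u\in L_k$, then (6.4) also gives
$$0=\{e_ku,e_ku\}=\phi_m(e_k^2\beta(u,u)).$$
So $K_m=0$ when $f_m=e_k^2$.

(c) If $m\ge2n$, then $e_{m-1}=f_m=1$, and also $e_k=1$ if $m=2k$. By (a) and (b), $Z_m=Z_{m+1}$. Now apply Lemma 5. ∎

### 6.3 The lower bound

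The following map is an analogue of Milnor's link invariants. We identify $V\otimes T_{m-1}$ with $T_m$ by concatenation.

**Proposition 8.** *There is a homomorphism*
$$\mu\colon E\to\bigoplus_{m=2}^{2n-1}e_{m-1}T_m/f_mT_m$$
*such that $\mu(E_m)$ has no component of degree less than $m$. The induced map $E_m/E_{m+1}\to e_{m-1}T_m/f_mT_m$ sends $\phi_m(t)$ to the class of $t$.*

*Proof.* Let $\mathfrak b=\prod_{i\ge1}f_{i+1}T_i$. This is an ideal of $\widehat T$ contained in $\mathfrak a$. For all $a,b\geq 1$,
$$e_ae_b\widehat T_{\ge a+b-1}\subset\mathfrak b.\tag{6.8}$$
Since $\mathfrak a=\sum_{b=1}^ne_b\widehat T_{\ge b}$, it follows that $\mathfrak a^2\subset\mathfrak b$.

Let $F$ act on $\widehat T$ by conjugation through $\Lambda$. For this action,
$$I^k\cdot\widehat T_{\ge b}\subset\widehat T_{\ge b+k}.\tag{6.9}$$
Put $W=\mathfrak a/\mathfrak b$. As $\mathfrak a^2\subset\mathfrak b$, the map $r\mapsto\Lambda(r)-1$ induces a $\mathbb ZF$-linear map $R\to W$. The ideal $I$ is a free right $\mathbb ZF$-module on the elements $x-1$. So we obtain a homomorphism
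$$I\otimes_{\mathbb ZF}R\to I\otimes_{\mathbb ZF}W=V\otimes W=\bigoplus_{m=2}^{2n-1}e_{m-1}T_m/f_mT_m.$$
Explicitly, if $g-1=\sum_x(x-1)g_x$ with $g_x\in\mathbb ZF$, then
$$(g-1)\otimes\bar r\longmapsto\sum_xx\otimes g_x\cdot(\Lambda(r)-1).\tag{6.10}$$

The group $Q$ is the quotient of $I\otimes_{\mathbb ZF}R$ by the span of the elements $(g-1)\otimes\bar r$ with $g\in N$. For such $g$, we have $\sum_xx\Lambda(g_x)=\Lambda(g)-1\in\mathfrak a$. By (F1), this implies
$$g_x\in\sum_{a=1}^ne_aI^{a-1}.$$
Then (6.8) and (6.9) give $g_x\cdot\mathfrak a\subset\mathfrak b$. Hence (6.10) factors through $Q$. Let $\mu$ be its composite with $E\to Q$.

If $g\in\gamma_a$ and $r\in N_b$, then $g_x\in I^{a-1}$. By (6.9), the element $\mu\langle g,r\rangle$ has no component of degree less than $a+b$. Finally, $\mu\langle x,r\rangle=x\otimes(\Lambda(r)-1)$, which gives the assertion about $\phi_m$. ∎

### 6.4 Proof of Theorem B(ii) and (iii)

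The group $D_m$ is a direct summand of $V\otimes L_{m-1}$, because the quotient $L_m$ is free. By (F2), it is therefore a direct summand of $T_m$. Choose retractions $T_m\to D_m$ and compose them with $\mu|_Z$. This gives a homomorphism
$$\mu'\colon Z\to A=\bigoplus_{m=2}^{2n-1}A_m,\qquad A_m=e_{m-1}D_m/f_mD_m\cong D_m\otimes\mathbb Z/p^{c_m}.$$

The map $\mu'$ sends $Z_m$ into $\bigoplus_{k\ge m}A_k$. By Propositions 7(a) and 8, the first arrow in
$$e_{m-1}D_m\xrightarrow{\ \phi_m\ }Z_m/Z_{m+1}\xrightarrow{\ \mu'\ }A_m$$
is onto, and the composite is the natural projection. So the second arrow is onto, with kernel $K_m$. Since $Z_{2n}=0$, the map $\mu'$ is onto, and
$$|\ker\mu'|=\prod_{m=2}^{2n-1}|K_m|.$$
Part (iii) now follows from Proposition 7(b).

By Proposition 7(a) and (c), the group $Z$ is generated by $\sum_{m=2}^{2n-1}d_m$ elements. This number equals $\dim A/pA$, because $c_m\ge1$ in this range. Hence the surjection $Z/pZ\to A/pA$ is an isomorphism. This proves (ii). ∎

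### 6.5 Proof of Corollary C

Give $T_m$ the scalar product for which the words are orthonormal. Let $t=\sum_xxt_x\in T_m$.

By Ree's theorem [Re, Thm. 3.1], a rational homogeneous polynomial of positive degree is a Lie polynomial if and only if it is orthogonal to all shuffles of nonempty words. By (F2), the same holds over $\mathbb Z$. So $t$ is orthogonal to all the elements $x(u*v)$ exactly when every $t_x$ lies in $L_{m-1}$.

Also, $t$ is orthogonal to all the elements $xw-wx$ exactly when $\sum_xxt_x=\sum_xt_xx$, that is, when $\sum_x[x,t_x]=0$.

Thus $D_m$ is the annihilator of the defining relations of $C_m$, and so $C_m\cong\operatorname{Hom}(D_m,\mathbb Z)$. Now substitute Theorem B(i) and (ii) into the universal coefficient sequence
$$0\to\operatorname{Ext}(H_2(P,\mathbb Z),\mathbb F_p)\to H^3(P,\mathbb F_p)\to\operatorname{Hom}(H_3(P,\mathbb Z),\mathbb F_p)\to0.\qquad∎$$

## References

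[AKM] A. Adem, D. Karagueuzian, J. Mináč, *On the cohomology of Galois groups determined by Witt rings*, Adv. Math. 148 (1999).

[BL] R. Brown, J.-L. Loday, *Van Kampen theorems for diagrams of spaces*, Topology 26 (1987).

[CE] M. Chapman, I. Efrat, *Filtrations of free groups arising from the lower central series*, J. Group Theory 19 (2016); arXiv:1601.08006.

[CFL] K. T. Chen, R. H. Fox, R. C. Lyndon, *Free differential calculus IV*, Ann. of Math. 68 (1958), 81–95.

[E17] I. Efrat, *The cohomology of canonical quotients of free groups and Lyndon words*, Doc. Math. 22 (2017), 973–997.

[E20] I. Efrat, *The lower $p$-central series of a free profinite group and the shuffle algebra*, J. Pure Appl. Algebra 224 (2020), 106260.

[E23] I. Efrat, *The $p$-Zassenhaus filtration of a free profinite group and shuffle relations*, J. Inst. Math. Jussieu 22 (2023), 961–983.

[E24] I. Efrat, *Cohomology and the combinatorics of words for Magnus formations*, New York J. Math. 30 (2024), 1177–1195.

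[EF] I. Efrat, L. Ferber Tas, *Higher Labute–Serre duality and Lyndon words*, arXiv:2609.21695.

[IO] K. Igusa, K. Orr, *Links, pictures and the homology of nilpotent groups*, Topology 40 (2001).

[Je] U. Jezernik, *On $p$-central groups*, arXiv:1209.3467.

[KT] H. Kodani, Y. Terashima, *Arithmetic Orr invariants of absolute Galois groups*, arXiv:2012.08500.

[Lev] J. Levine, *Labeled binary planar trees and quasi-Lie algebras*, Algebr. Geom. Topol. 6 (2006).

[Lew] G. Lewis, *The integral cohomology rings of groups of order $p^3$*, Trans. Amer. Math. Soc. 132 (1968).

[MKS] W. Magnus, A. Karrass, D. Solitar, *Combinatorial Group Theory*, Interscience, 1966.

[MS] P. A. Minh, P. Symonds, *The cohomology of pro-$p$ groups with a powerfully embedded subgroup*, J. Pure Appl. Algebra 189 (2004).

[Re] C. Reutenauer, *Free Lie Algebras*, Oxford University Press, 1993.

[We] T. Weigel, *$p$-central groups and Poincaré duality*, Trans. Amer. Math. Soc. 352 (2000), 4143–4154.
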